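\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\hg}{\hat g}

\begin{document}

\title{Intractability of Second-order Approximation for\\ Exponential Random Hypergraph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Dense exponential random graph models are often close to Erd\H{o}s--R\'enyi graphs, and the error can often be reduced using a few small subgraphs. We show that no general theory of this kind exists for 3-uniform hypergraphs. We construct a model with fixed, explicit parameters that is asymptotically Erd\H{o}s--R\'enyi but, under a complexity assumption, cannot be approximated with polynomially small error by any efficiently samplable model. Unconditionally, the second-order coefficient of the free energy can be uncomputable, and it is undecidable whether a model is asymptotically Erd\H{o}s--R\'enyi. Moreover, every graphon appears inside the limits of one finite-dimensional exponential family. The proofs rest on a two-term free energy formula that embeds any extremal problem for graph densities in a hypergraph model at positive temperature.

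\section{Introduction}

\subsection{Background}

An exponential random graph model (ERGM) weights a graph by the exponential of a linear combination of subgraph densities. \citet{BBS} and \citet{CD} found that, for a wide range of parameters, it resembles an Erd\H{o}s--R\'enyi graph. The resemblance can be measured as follows. For a function $h$ of binary variables, let $\|\Delta h\|$ be the largest change in $h$ caused by changing one variable, and put
\[
\dW(X,Y):=\sup_{\|\Delta h\|\le 1}|\E h(X)-\E h(Y)|.
\]
By duality, this is the least expected Hamming distance over all couplings of $X$ and $Y$.

For graphs on $n$ vertices the trivial bound is $O(n^2)$. \citet{RR} proved that a subcritical ERGM is within $O(n^{3/2})$ of an Erd\H{o}s--R\'enyi graph. \citet{DF} proposed a correction by two-stars and triangles, and proved that it lowers the error to $O(n)$ for triangle-free ferromagnetic models in Dobrushin's region. \citet{Win} showed that $n^{3/2}$ is the exact first-order error in non-critical ferromagnetic phases, again by isolating two-stars and triangles. Fluctuation results have since reached critical points \citep{LSSX,MZ} and some parameters of mixed sign \citep{LLL}. For arbitrary signs, \citet{EG} gave approximations by mixtures of block models.

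These works suggest a general principle for dense exchangeable exponential families: the first-order behavior is simple, and the corrections to it can be calculated. We test the principle on relations among three individuals. Let $\cI$ be the set of 3-subsets of $[n]$, let $N=|\cI|$, and regard $x\in\{0,1\}^{\cI}$ as a 3-uniform hypergraph (3-graph). For a 3-graph $H$ without isolated vertices, let $t(H,x)$ be the number of edge-preserving injections of $H$ into $x$, divided by $n^{|V(H)|}$. An \emph{exponential random hypergraph model} is the law
\begin{equation}\label{model}
p_\beta(x)=\exp\Big\{n^3\sum_{i=1}^k\beta_i\,t(H_i,x)-\Lambda_n\Big\},
\end{equation}
where the $H_i$ and $\beta_i$ do not depend on $n$ and $\Lambda_n$ is the log normalizing constant. We write $X$ for a sample from \eqref{model}, $Z_p$ for the Erd\H{o}s--R\'enyi 3-graph of density $p$, and $Z:=Z_{1/2}$. The model is \emph{asymptotically Erd\H{o}s--R\'enyi} if $\dW(X,Z_p)=o(n^3)$ for some $p$.

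\subsection{A second-order expansion}

A 3-graph has $\binom n2$ codegrees, each a sum of $n-2$ indicators. Suppose that the probability of a triple is shifted by an amount proportional to $g_{ij}+g_{jk}+g_{ik}$, where $g$ is a graph or a finite coloring of the pairs. Then $g$ can be read off from the codegrees. Polynomials in the codegrees average to densities $t(H,x)$, so the exponent in \eqref{model} can evaluate any linear combination $f(g)$ of subgraph densities of $g$.

The obstacle is entropy, which ordinarily moves a Gibbs measure away from the maximizers of its exponent. We cancel it by polynomial interpolation, simultaneously for all $g$. The result is a model with fixed, finite parameters for which
\begin{equation}\label{twoterm}
\Lambda_n=\psi n^3+\max_g\Big\{n^3f(g)+\tfrac18\,\omega(g)\,n^2\log n\Big\}+O(n^2).
\end{equation}
Here $\psi$ is an explicit constant and $\omega(g)$ is the density of pairs with $g_{ij}\neq0$. The coloring read from a sample attains the maximum up to $O(n^2)$.

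Thus $f$ imposes constraints at first order, and the second-order term selects the largest structure that nearly satisfies them. We can arrange that only $g=0$ satisfies them exactly, so that the model is asymptotically Erd\H{o}s--R\'enyi, while the structures selected at second order contain long computations.

\subsection{Results and discussion}

We obtain three results, stated precisely in Section~\ref{sec:just}.

First, there is a model with
\[
\dW(X,Z)\asymp n^3/\sqrt{\log n}
\]
such that no polynomial-time samplable $Y$ achieves $\dW(X,Y)=O(n^{3-\delta})$ for any $\delta>0$. This holds provided that some total NP search problem with unary input has no randomized polynomial-time algorithm. For example, it is enough that $2^k-1$ cannot be factored in randomized time polynomial in $k$, or that $\mathrm{NE}\cap\mathrm{coNE}\not\subseteq\mathrm{BPE}$. The conclusion excludes every tractable analogue of the bounds of Reinert--Ross and Ding--Fang, whatever the form of the correction. Some assumption is needed: if $\mathrm P=\mathrm{NP}$, then $X$ can be sampled approximately in polynomial time \citep{JVV}.

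Second, with no assumption, the coefficient of $n^2\log n$ in $\Lambda_n$ can be uncomputable, although the parameters and the coefficient of $n^3$ are explicit. Also, no algorithm decides whether a given model is asymptotically Erd\H{o}s--R\'enyi.

Third, one fixed list $H_1,\dots,H_k$ produces, as $\beta$ varies, limits that contain every graphon. For graphs, by contrast, entropy maximizers have long been expected to be finite block models; see \citet{ARW} for recent work.

The closest earlier results concern extremal problems, that is, zero temperature. \citet{HN} proved that linear inequalities between graph densities are undecidable. \citet{CKM} proved that finitely forcible graphons are universal, and our third result combines their theorem with \eqref{twoterm}. \citet{LL} established Turing universality in hypergraph Tur\'an theory. \citet{BDE} proved hardness of sampling ERGMs when the model is part of the input. In our first result the model is fixed, exchangeable and at positive temperature.

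We borrow three ideas. Tilings yield hard problems whose only input is the system size \citep{GI}, and they yield uncomputable growth rates \citep{HM}. Rooted density equations can force infinite structures \citep{GKK,CKM}. To our knowledge, the embedding \eqref{twoterm} and the use of its second-order term are new.

Our results concern 3-graphs and say nothing against approximation theorems for graphs. The models use large motifs and finely tuned parameters, with no restriction on signs. We make no claim about generic or ferromagnetic parameters.

\subsection{Organization}

Section~\ref{sec:formal} constructs the model attached to a functional $f$. Section~\ref{sec:just} states the expansion \eqref{twoterm} and the three theorems, and proves them.

\section{Formal construction}\label{sec:formal}

Throughout, $n$ is large, and $C,c$ are positive constants that do not depend on $n$ and may change between occurrences. Let $\LL$ be the set of rational linear combinations of $1$ and logarithms of positive rationals. We call a model \emph{explicit} if all $\beta_i\in\LL$.

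A \emph{palette} is a finite set $\cC\subset\mathbb Q\cap[0,1/6]$ containing $0$ and at least one other element. Let $\gamma$ be the least distance between its elements. A \emph{coloring} is a symmetric matrix $g\in\cC^{n\times n}$ with zero diagonal. A pair is \emph{blank} if $g_{ij}=0$, and
\[
\omega(g):=n^{-2}\,|\{(i,j):g_{ij}\ne0\}|.
\]
A \emph{local functional} is a function of the form
\[
f(g)=n^{-\ell}\sum_{i_1,\dots,i_\ell\in[n]}\varphi\big((g_{i_ai_b})_{a<b}\big),\qquad \varphi:\cC^{\binom\ell2}\to\mathbb R.
\]
Sums and products of local functionals are local. Recoloring one pair changes $f$ by at most $Cn^{-2}$.

We first describe how a coloring is read from a 3-graph. Put $A_{ijk}=2x_{\{i,j,k\}}-1$ for distinct $i,j,k$, and $A_{ijk}=0$ otherwise. Define
\[
a_{ij}=\frac1n\sum_kA_{ijk},\qquad a_i=\frac1n\sum_ja_{ij},\qquad \bar a=\frac1n\sum_ia_i,
\]
and, with $D_{ii}=0$,
\begin{equation}\label{D}
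D_{ij}=a_{ij}-\frac{a_i+a_j}2+\frac{\bar a}3,\qquad U_{ijk}=D_{ij}+D_{jk}+D_{ik}.
\end{equation}
Then $|D_{ij}|\le3$ and $|U_{ijk}|\le9$. Let $\hg_{ij}=\hg_{ij}(x)$ be the color nearest to $D_{ij}$, taking the smaller one in a tie, and put $\delta_{ij}=|D_{ij}-\hg_{ij}|$.

The coefficient of a triple in $D_{ij}$ is $O(n^{-1})$, $O(n^{-2})$ or $O(n^{-3})$, according as the triple contains two, one or none of $i,j$. Consequently,
\begin{equation}\label{Lip}
\sum_{i<j}|D_{ij}(x)-D_{ij}(x')|\le \frac Cn\sum_{s\in\cI}|x_s-x'_s|.
\end{equation}

For a symmetric matrix $\xi$ with zero diagonal and $|\xi_{ij}|\le1/3$, let $Q_\xi$ be the law under which the triples are independent and $A_{ijk}$ has mean $\xi_{ij}+\xi_{jk}+\xi_{ik}$. We also write $Q_\xi h$ for the mean of $h$. Let $\xi_i$ and $\bar\xi$ be the row averages and the total average of $\xi$. Up to $O(1/n)$, the means of $a_{ij}$, $a_i$ and $\bar a$ are $\xi_{ij}+\xi_i+\xi_j$, $2\xi_i+\bar\xi$ and $3\bar\xi$. Hence $Q_\xi D_{ij}=\xi_{ij}+O(1/n)$, and independence gives
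\begin{equation}\label{mom}
Q_\xi|D_{ij}-\xi_{ij}|^2\le C/n,\qquad Q_\xi|D_{ij}-\xi_{ij}|^4\le C/n^2.
\end{equation}

Next we cancel the entropy. Let $I(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)$. For $|u|<1$ and $A=\pm1$,
\begin{equation}\label{Leg}
\log(1+uA)=I(u)+I'(u)(A-u),\qquad \log\cosh I'(u)+I(u)-uI'(u)=0.
\end{equation}
Let $P$ be the Hermite interpolation polynomial that agrees with $I$, together with its first four derivatives, on $\cC+\cC+\cC\subset[0,1/2]$. Its coefficients lie in $\LL$. By \eqref{Leg}, the function
\[
R(u):=\log\cosh P'(u)+P(u)-uP'(u)
\]
and its first three derivatives vanish on that set. Therefore
\begin{equation}\label{R}
|R(u)|\le C|u-u_0|^4\qquad(|u|\le9,\ u_0\in\cC+\cC+\cC).
\end{equation}

For $b\in\cC$, let $\chi_b$ be the Hermite interpolation polynomial that equals the indicator of $b$ on $\cC$ and whose first three derivatives vanish on $\cC$. Write $\varphi$ as a linear combination of products of color indicators, and replace each indicator by the corresponding $\chi_b$. This extends $f$ to a polynomial $\tilde f$ such that, for all $x$ and all colorings $g$,
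\begin{equation}\label{ft}
n^3|\tilde f(D)-f(g)|\le Cn\sum_{i<j}|D_{ij}-g_{ij}|^4.
\end{equation}

Finally, we confine the $D_{ij}$ near the palette using
\[
V(u)=u^2\prod_{b\in\cC\setminus\{0\}}(u-b)^4,\qquad \Xi(x)=\sum_{i<j}V(D_{ij}).
\]
The well at $0$ is quadratic and the others are quartic. This difference produces the logarithm in \eqref{twoterm}. Every color other than $\hg_{ij}$ is at distance at least $\gamma/2$ from $D_{ij}$, so
\begin{equation}\label{V}
V(D_{ij})\ge c\,\delta_{ij}^4\ \text{ always},\qquad V(D_{ij})\ge c\,\delta_{ij}^2\ \text{ if }\hg_{ij}=0.
\end{equation}
By \eqref{R}--\eqref{V}, there is an integer $K\ge2$, independent of $n$ and $x$, such that
\begin{equation}\label{K}
\sum_{s\in\cI}|R(U_s)|+n^3|\tilde f(D)-f(\hg)|\le(K-2)\,n\,\Xi(x).
\end{equation}
Set
\begin{equation}\label{L}
L(x)=\sum_{s\in\cI}\big[P(U_s)+P'(U_s)(A_s-U_s)\big]+n^3\tilde f(D)-Kn\,\Xi(x).
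\end{equation}

After substituting \eqref{D}, $L/n^3$ becomes a fixed linear combination of averages, over tuples of vertices, of products of the $A_{ijk}$. Tuples with a repeated vertex contribute $O(1/n)$. On the other tuples, expand using $A_s=2x_s-1$ and $x_s^2=x_s$. Deleting isolated vertices from the resulting motifs costs another $O(1/n)$. Hence, uniformly in $x$,
\begin{equation}\label{expand}
L(x)=n^3\Big(\beta_0+\sum_{i=1}^k\beta_i\,t(H_i,x)\Big)+O(n^2),
\end{equation}
where the $\beta_i$ and $H_i$ do not depend on $n$.

\begin{definition}\label{def}
The model associated with a local functional $f$ is \eqref{model} with the motifs $H_i$ and parameters $\beta_i$, $1\le i\le k$, from \eqref{expand}. We put $\psi=\frac16\log2-\beta_0$.
\end{definition}

If $\varphi$ is rational, then the model is explicit and $\psi\in\LL$. It can also be computed from $\cC$ and $\varphi$, because the constants in \eqref{R}--\eqref{V} come from $\gamma$ and from bounds on derivatives of explicit functions over compact intervals.

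\section{Justification of the construction}\label{sec:just}

For a local functional $f$, put
\[
\Phi_n(g)=n^3f(g)+\tfrac18\,\omega(g)\,n^2\log n,\qquad \Phi_n^*=\max_g\Phi_n(g).
\]

\begin{proposition}\label{prop}
The model associated with $f$ has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda_n=\psi n^3+\Phi_n^*+O(n^2)$.
\item[(ii)] There is a set $\cA$ with $\P(X\in\cA)\ge1-e^{-n^2}$ on which
\[
\Phi_n(\hg)\ge\Phi_n^*-Cn^2,\qquad \sum_{i<j}\delta_{ij}^4\le Cn,\qquad \sum_{i<j}\delta_{ij}\le Cn^{7/4}.
\]
\item[(iii)] $\E|h(X)-Q_{\hg(X)}h|\le C\|\Delta h\|\,n^{23/8}$ for every $h$.
\end{enumerate}
\end{proposition}

Its proof is postponed until after those of the theorems.

A \emph{total unary search problem} is a relation between integers $k\ge1$ and strings of length polynomial in $k$, decidable in time polynomial in $k$, such that every $k$ is related to some string. Such a string is a \emph{solution} for $k$. A sequence $Y=Y_n$ of random 3-graphs is \emph{polynomial-time samplable} if a randomized algorithm generates $Y_n$ from $n$ in time polynomial in $n$.

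\begin{theorem}\label{thm1}
For every total unary search problem there is an explicit model with the following properties.
\begin{enumerate}
\item[(a)] $c\,n^3/\sqrt{\log n}\le\dW(X,Z)\le C\,n^3/\sqrt{\log n}$.
\item[(b)] Suppose that $\dW(X,Y)=O(n^{3-\delta})$ for some $\delta>0$ and some polynomial-time samplable $Y$. Then a randomized algorithm finds a solution for each $k$, with probability at least $1/3$, in time polynomial in $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
\emph{(a)} Let $\alpha\in(0,1/200]$ be the limit of a computable decreasing sequence of rationals. There are an explicit model and $\psi\in\LL$ such that
\[
\Lambda_n=\psi n^3+\Big(\frac\alpha8+o(1)\Big)n^2\log n.
\]
In particular, the second coefficient can be uncomputable.

\emph{(b)} From a deterministic Turing machine one can compute an explicit model with the following property. If the machine halts on the blank tape, then $\dW(X,Z)\le Cn^{3-1/100}$. Otherwise, $\inf_p\dW(X,Z_p)\ge cn^3$. Hence it is undecidable whether an explicit model is asymptotically Erd\H{o}s--R\'enyi.
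\end{theorem}

\begin{theorem}\label{thm3}
There are 3-graphs $H_1,\dots,H_k$ such that, for every graphon $W$, some $\beta\in\mathbb R^k$ has the following property. Every density $t(H,X)$ converges in probability to a constant, and the graph $\{ij:D_{ij}(X)>1/12\}$ converges in probability, in the cut metric, to a graphon that induces $W$ on a fraction $1/14$ of its vertices.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
We build one functional from a system of tiles, and then choose the tiles in three ways.

\medskip\noindent{\bf Step 1. Tile systems.}

A \emph{tile system} consists of a finite set of tiles, an origin tile $\tau_0$, two relations $M_1,M_2$ on tiles, and marks $\kappa(\tau)\in\{0,1\}$. Tiles related by $M_2$ must have equal marks. An \emph{$m$-tiling} is an array $(\tau_{ab})_{a,b\le m}$ with
\[
\tau_{11}=\tau_0,\qquad(\tau_{ab},\tau_{a+1,b})\in M_1,\qquad(\tau_{ab},\tau_{a,b+1})\in M_2
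\]
whenever the indices are in range. Its \emph{weight} is $\sum_{a\le m}\kappa(\tau_{a1})/(2a-1)$. Let $\sigma_m$ be the least weight of an $m$-tiling, with $\sigma_m=\infty$ if there is none.

We use Wang's classical encoding of computations; see, for example, \citet{Rob}. Take a possibly nondeterministic Turing machine, started on a blank one-sided tape. One can compute tiles, an origin and relations such that $\tau_{ab}$ records cell $a$ at time $b$, including the head and its state, and the following hold.
\begin{itemize}
\item Every infinite run gives an $m$-tiling for every $m$.
\item In every $m$-tiling, the tiles with $a,b\le m/3$ record the first $\lfloor m/3\rfloor$ configurations of a run.
\end{itemize}
The factor $1/3$ keeps these tiles out of reach of the free boundary.

\medskip\noindent{\bf Step 2. The functional.}

Introduce a start flag $S$, two link flags $B_0,B_1$, and four register flags $\pi,\theta,\zeta,\bar\zeta$. A nonblank color is a tile together with a set of flags. We require that the set does not contain both $B_0$ and $B_1$, and that it contains $B_1$ if it contains $S$. Identify these colors with distinct rationals in $(0,1/6]$. The blank color has no flags, and its tile is $\tau_0$ by convention.

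Fix a coloring $g$ and write $\omega=\omega(g)$. Let $\tau(i,j)$ be the tile of $g_{ij}$. For a flag $F$, let $F(i,j)$ be its indicator and let $\deg_F(i)=n^{-1}\sum_jF(i,j)$. When $\omega>0$, each vertex has four nonnegative \emph{registers}
\[
\pi_i=\frac{\deg_\pi(i)}\omega,\quad \theta_i=\frac{\deg_\theta(i)}\omega,\quad \zeta_i=\frac{\deg_\zeta(i)}\omega,\quad \bar\zeta_i=\frac{\deg_{\bar\zeta}(i)}\omega.
\]
At the $k$th vertex of a path of links, $\pi$ is meant to hold the parity of $k$, $\theta$ to hold $1/k$, and $\zeta$ to hold $\omega^2$ times the weight accumulated so far. The links are oriented by
\[
J(i,j)=\pi_iB_1(i,j)+(1-\pi_i)B_0(i,j).
\]
Consider the following thirteen expressions in the vertex variables $v,v',v'',y,y',y''$:
\begin{align*}
\text{(A)}\quad& n^{-2}\textstyle\sum_{i,j}S(i,j)-\omega^2;\\
\text{(B)}\quad& S(v,v')(\pi_v+\pi_{v'}-1),\quad S(v,v')\pi_v(\pi_v-1),\quad S(v,v')\pi_v(\theta_v-1);\\
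\text{(C)}\quad& J(v,v')(\pi_v+\pi_{v'}-1),\quad J(v,v')\big(\theta_{v'}(1+\theta_v)-\theta_v\big),\quad J(v,v')(\zeta_{v'}+\bar\zeta_{v'}-1);\\
\text{(D)}\quad& J(v,v')\big(n^{-1}\textstyle\sum_jJ(v',j)-\omega\theta_{v'}^2\big);\\
\text{(E)}\quad& (1-\pi_v)J(v,v')(\zeta_{v'}-\zeta_v),\\
& \pi_vJ(v,v')\,\pi_yJ(y,y')\big(\zeta_{v'}-\zeta_v-\omega^2\theta_v\,\kappa(\tau(v,y'))\big);\\
\text{(F)}\quad& \pi_vS(v,v')\,\pi_yS(y,y')\,\mathbf 1\{\tau(v,y')\ne\tau_0\},\\
& \pi_vJ(v,v')J(v',v'')\,\pi_yJ(y,y')\,\mathbf 1\{(\tau(v,y'),\tau(v'',y'))\notin M_1\},\\
& \pi_vJ(v,v')\,(1-\pi_y)J(y,y')J(y',y'')\,\mathbf 1\{(\tau(v,y),\tau(v,y''))\notin M_2\}.
\end{align*}
Each expression $q$ involves at most five vertex variables and has degree at most five in the registers. Thus $\omega^5q$ is a polynomial in densities, degrees and color indicators, and in this form it is also defined when $\omega=0$. Let $\Pen(g)$ be the sum over $q$ of the average of $(\omega^5q)^2$ over all values of its vertex variables. This is a nonnegative local functional with rational coefficients, and $\Pen(0)=0$. We take the model associated with $f=-\Pen$.

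\medskip\noindent{\bf Step 3. From tilings to colorings.}

Put $\varepsilon_n=\min\{1/200,\sigma_n^{-1/2}\}$, where $0^{-1/2}=\infty$ and $\infty^{-1/2}=0$. We claim that
\begin{equation}\label{low}
\Phi_n^*\ge\tfrac18\,\varepsilon_n\,n^2\log n-Cn^2.
\end{equation}
If $\varepsilon_n=0$, use $g=0$. Otherwise fix an $n$-tiling of weight $\sigma_n$, and write $\varepsilon=\varepsilon_n=3\rho^2$, so that $\rho\le1/24$. Define
\[
z_k=\varepsilon^2\sum_{a\le n:\ 2a-1<k}\frac{\kappa(\tau_{a1})}{2a-1}\in[0,1].
\]

Independently, give each vertex level $k\ge1$ with probability $\rho/(k(k+1))$, place it in a reservoir with probability $\rho$, and otherwise leave it idle. The nonblank pairs are the level--level and level--reservoir pairs, so a pair is nonblank with probability $\varepsilon$. Given the vertex types, color these pairs independently as follows.
\begin{itemize}
\item A pair with levels $2a-1$ and $2b$, where $a,b\le n$, has tile $\tau_{ab}$. All other pairs have tile $\tau_0$.
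\item A pair with levels $k$ and $k+1$ has flag $B_{k\bmod2}$ with probability $3\rho(k+1)(k+2)/k^2\le18\rho$. If $k=1$ and this flag is present, the pair also has flag $S$ with probability $3\rho$.
\item A pair joining level $k$ to the reservoir has flags $\pi,\theta,\zeta,\bar\zeta$ with probabilities $3\rho$ times $k\bmod2$, $1/k$, $z_k$ and $1-z_k$, respectively.
\end{itemize}
No other flags are used.

Each density or degree in Step 2 is within $O(n^{-1/2})$ in $L^2$ of an ideal value, namely its mean without finite-size factors (conditional on the type of the vertex, for a degree). The ideal value of $\omega$ is $\varepsilon$, and that of the density of $S$ is $2\cdot(\rho/2)\cdot\varepsilon\cdot3\rho=\varepsilon^2$. At level $k$, the ideal registers are $(k\bmod2,\,1/k,\,z_k,\,1-z_k)$, and the ideal $B_{k\bmod 2}$-degree is $\varepsilon/k^2$.

With these values, $J(i,j)$ is the indicator that $ij$ is a link and that $j$ is one level above $i$. All of (A)--(F) then vanish on tuples having no vertex of level greater than $2n$. Such a vertex occurs in a tuple with probability $O(1/n)$. The polynomials $\omega^5q$ are bounded and Lipschitz on the range of their arguments, so $\E\Pen(g)\le C/n$. Also $\E\omega(g)=\varepsilon(1-1/n)$. Taking the expectation of $\Phi_n(g)$ proves \eqref{low}.

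\medskip\noindent{\bf Step 4. From colorings to tilings.}

\smallskip\noindent\textbf{Claim.}
\emph{There is an absolute constant $c_0>0$ with the following property. If $\omega=\omega(g)>0$, $m\ge2$ and $\Pen(g)\le c_0(\omega/m)^{24}$, then a randomized algorithm, running in time polynomial in $n$ and $m$, finds with probability at least $1/2$ an $m$-tiling of weight at most $(1+1/m)/\omega^2$.}

\smallskip\noindent\textbf{Proof of Claim.}
Put $\eta=\omega^2/(1000m^3)$ and $\nu=\omega^2/(8m^2)$. Call a tuple \emph{bad} for $q$ if $|q|>\eta$ there. The fraction of bad tuples is at most $\Pen(g)/(\omega^{10}\eta^2)$. For small $c_0$, expression (A) has absolute value at most $\eta$, so at least $\omega^2n^2/4$ unordered pairs carry $S$.

Choose one of these pairs uniformly and label it $(v_1,v_2)$, with $\pi_{v_1}\ge\pi_{v_2}$. For $2\le k<2m$, choose $v_{k+1}$ uniformly among the $B_{k\bmod2}$-neighbors of $v_k$. Abort the walk if there are fewer than $\omega n/(8m^2)$ of them. Generate a second walk $y_1,\dots,y_{2m}$ independently in the same way.

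A given ordered starting pair has probability at most $4/(\omega^2n^2)$. A given vertex occupies a given starting position with probability at most $4/(\omega^2n)$. Each later choice has conditional probability at most $1/(\nu n)$. Hence any $r$ distinct positions in the two walks are occupied by prescribed vertices with probability at most $(\nu n)^{-r}$. The probability that some tuple of distinct occupied positions is bad is therefore at most
\[
13\,(4m)^5\,\nu^{-5}\,\frac{\Pen(g)}{\omega^{10}\eta^2}\le Cm^{21}\omega^{-24}\Pen(g)\le\frac12
\]
for small $c_0$. Assume from now on that no such tuple is bad.

We show by induction that, for as long as the walk continues,
\begin{equation}\label{reg}
|\pi_{v_k}-(k\bmod2)|\le3k\eta,\qquad|\theta_{v_k}-1/k|\le3k\eta.
\end{equation}
The first expression in (B) gives $\pi_{v_1}\ge1/3$, and the other two then give \eqref{reg} for $k=1$. Suppose it holds at $k$. The pair $v_kv_{k+1}$ carries $B_{k\bmod2}$ and not the other link flag, so $J(v_k,v_{k+1})\ge1-6m\eta\ge0.99$. The first two expressions in (C) now give \eqref{reg} at $k+1$, because $t\mapsto t/(1+t)$ is 1-Lipschitz on $[0,\infty)$. The same holds for the second walk. In each use of (C)--(F) below, the product of the prefactors is consequently at least $1/2$.

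For $k\ge2$, (D) and \eqref{reg} give
\[
\deg_{B_{k\bmod2}}(v_k)\ge\omega\,(1/k-3k\eta)^2-2\eta-3k\eta\ge\frac{\omega}{8m^2}.
\]
So neither walk aborts. Put $\tau_{ab}=\tau(v_{2a-1},y_{2b})$ for $a,b\le m$. Since $\eta<1/2$, the indicators in (F) vanish at the corresponding positions. Thus $(\tau_{ab})$ is an $m$-tiling.

Finally, (E) with $(y,y')=(y_1,y_2)$ gives
\[
\zeta_{v_{2a}}-\zeta_{v_{2a-1}}\ge\frac{\omega^2\kappa(\tau_{a1})}{2a-1}-6m\eta-2\eta,\qquad \zeta_{v_{2a+1}}-\zeta_{v_{2a}}\ge-2\eta.
\]
We have $\zeta_{v_1}\ge0$, and $\zeta_{v_{2m}}\le1+2\eta$ by the last expression in (C). Summing shows that $\omega^2$ times the weight is at most $1+12m^2\eta\le1+1/m$. This proves the claim.

\medskip\noindent{\bf Step 5. Near-maximizers.}

Let $g$ satisfy $\Phi_n(g)\ge\Phi_n^*-Cn^2$. This covers every maximizer and, by Proposition~\ref{prop}(ii), every $\hg(x)$ with $x\in\cA$. From \eqref{low} and $\Pen\ge0$,
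\begin{equation}\label{near}
\Pen(g)\le\frac{C\log n}n,\qquad\omega(g)\ge\varepsilon_n-\frac C{\log n}.
\end{equation}
Let $m_n=\lfloor n^{1/100}\rfloor$. If $\omega(g)\ge1/m_n$, then $(\omega(g)/m_n)^{24}\ge n^{-0.48}$ and the claim applies. Hence, in all cases,
\begin{equation}\label{up}
\omega(g)\le\max\Big\{\frac1{m_n},\ \Big(\frac{1+1/m_n}{\sigma_{m_n}}\Big)^{1/2}\Big\}.
\end{equation}

All colors are nonnegative. A monotone coupling therefore shows that the distance from $Q_g$ to $Z$ is $\frac{n-2}2\sum_{i<j}g_{ij}\asymp\omega(g)n^3$, and that the number of edges is an optimal test function for every $g$. By Proposition~\ref{prop}(iii),
\begin{equation}\label{dist}
cn^3\,\E\omega(\hg(X))-Cn^{23/8}\le\dW(X,Z)\le Cn^3\,\E\omega(\hg(X))+Cn^{23/8}.
\end{equation}

\medskip\noindent{\bf Step 6. Hardness of approximation.}

Given the search problem, take a nondeterministic machine that treats $k=1,2,\dots$ in turn. It guesses a string, halts if the string is not a solution for $k$, and otherwise stores it and continues. By totality it has an infinite run. Any run that lasts a suitable polynomial number of steps in $k$ has stored a solution for $k$.

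Mark every tile. Then $\sigma_m=\sum_{a\le m}1/(2a-1)=\frac12\log m+O(1)$. By \eqref{near} and \eqref{up}, $\omega(\hg)\asymp(\log n)^{-1/2}$ on $\cA$. Now \eqref{dist} gives Theorem~\ref{thm1}(a).

For part (b), we may assume $\delta\le1/2$. Couple $X$ and $Y$ optimally. With probability at least $2/3$, we have $X\in\cA$ and the two 3-graphs differ in at most $Cn^{3-\delta}$ triples. We work on this event. If $\hg_{ij}(X)\ne\hg_{ij}(Y)$, then
\[
\delta_{ij}(X)\ge\gamma/4\qquad\text{or}\qquad|D_{ij}(X)-D_{ij}(Y)|\ge\gamma/4.
\]
The first alternative holds for at most $Cn$ pairs, by Proposition~\ref{prop}(ii). The second holds for at most $Cn^{2-\delta}$ pairs, by \eqref{Lip}. Since $\Pen$ and $\omega$ are local,
\[
\Pen(\hg(Y))\le Cn^{-\delta},\qquad\omega(\hg(Y))\ge c/\sqrt{\log n}.
\]

To solve instance $k$, choose $m\ge k$, polynomial in $k$, such that every $m$-tiling displays a solution for $k$. Put $n=m^{\lceil100/\delta\rceil}$. Sample $Y_n$, compute $\hg(Y_n)$, and run the algorithm of the claim. On the event above its hypothesis holds for large $k$, so we succeed with probability at least $1/3$. The remaining finitely many $k$ can be tabulated. This proves Theorem~\ref{thm1}.

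\medskip\noindent{\bf Step 7. Uncomputability and undecidability.}

For Theorem~\ref{thm2}(a), take a computable increasing sequence of positive rationals $r_j\to\alpha^{-2}$. There is a computably enumerable set $T\subset\mathbb N$ with $\sum_{a\in T}1/(2a-1)=\alpha^{-2}$. Indeed, at stage $j$ we add finitely many new, sufficiently large integers so that the sum lies in $(r_j-1/j,r_j]$. This is possible because the terms tend to zero and their series diverges.

Take a deterministic machine that never halts and, on a separate track, eventually writes a special symbol in exactly the cells of $T$. Provide a marked and an unmarked copy of each tile, but only the marked copy if the tile shows the special symbol. Require equal marks in $M_2$. We may assume that $1\notin T$ and that $\tau_0$ is unmarked.

The run of the machine shows that $\sigma_m\le\alpha^{-2}$. Conversely, every $m$-tiling marks the cells in which the symbol has appeared by time $m/3$. So $\sigma_m\to\alpha^{-2}$. Apply \eqref{low}, and apply \eqref{up} to a maximizer. Since $f\le0$, we obtain $\Phi_n^*=(\alpha/8+o(1))n^2\log n$, and Proposition~\ref{prop}(i) gives the expansion. An uncomputable example is $\alpha=(1-\sum_j4^{-j})/200$, where $j\ge1$ ranges over the halting set.

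For Theorem~\ref{thm2}(b), use the tiles of the given machine and mark none of them. If the machine halts, then $\sigma_m=\infty$ for large $m$. The bounds \eqref{up} and \eqref{dist} give $\dW(X,Z)\le Cn^{3-1/100}$.

If it does not halt, then $\sigma_n=0$, so $\omega(\hg)\ge1/300$ and $\Pen(\hg)=o(1)$ on $\cA$. A coloring that gives all pairs the same nonblank color has $\Pen\ge1/2$. Indeed, it violates (A) if $S$ is absent. If $S$ is present, it violates the first expression in (B), since all vertices have the same value $\pi_i\in\{0,1\}$. Hence, on $\cA$, $\hg$ differs from every constant coloring in at least $cn^2$ pairs. Consider
\[
h(x)=n\min_{r\in\mathbb R}\sum_{i<j}|D_{ij}(x)-r|.
\]
By \eqref{Lip}, $\|\Delta h\|\le C$. By Proposition~\ref{prop}(ii), $h\ge cn^3$ on $\cA$. By \eqref{mom} with $\xi_{ij}=(2p-1)/3$, we have $\E h(Z_p)\le Cn^{5/2}$ uniformly in $p$. Thus $\inf_p\dW(X,Z_p)\ge cn^3$.
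\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We use the following theorem of \citet{CKM}. There are graphs $F_1,\dots,F_r$ such that every graphon $W$ is induced on a fraction $1/14$ of the vertices of some graphon $W_0$ that is determined, up to weak isomorphism, by the induced densities $d(F_j,W_0)$. The fact that the $F_j$ do not depend on $W$ is also recorded in \citet[Section~1]{KLNS}.

Take $\cC=\{0,1/6\}$. A coloring is then a graph, and $\hg(X)$ is the graph in the statement. Let $W_g$ be the step graphon of $g$, and use the local functional
\[
f(g)=-\sum_{j=1}^r\big(d(F_j,W_g)-d(F_j,W_0)\big)^2.
\]
The sizes of the motifs in \eqref{expand} are bounded independently of $W$, so one list $H_1,\dots,H_k$ serves for all $W$.

A $W_0$-random graph has $\E f\ge-C/n$, so $\Phi_n^*\ge-Cn^2$. Proposition~\ref{prop}(ii) gives $f(\hg)\ge-C(\log n)/n$ on $\cA$. By compactness of the space of graphons, $\hg(X)\to W_0$ in probability.

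For a 3-graph $H$, the function $n^3t(H,\cdot)$ has bounded differences. By Proposition~\ref{prop}(iii), $t(H,X)-Q_{\hg(X)}t(H,\cdot)\to0$ in probability. Up to $O(1/n)$, $Q_gt(H,\cdot)$ is a fixed linear combination of subgraph densities of $g$. Hence $t(H,X)$ converges in probability to a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We estimate $\sum_xe^{L(x)}$ from both sides.

\medskip\noindent{\bf Step 1. Upper bound.}

We show that, for every coloring $g$,
\begin{equation}\label{UB}
2^{-N}\sum_{x:\ \hg(x)=g}e^{L(x)+n\Xi(x)}\le e^{\Phi_n(g)+Cn^2}.
\end{equation}
Fix a possible value $\mathbf a$ of the array $(a_{ij})$. It determines $D$, $U$, $\hg$ and $\Xi$. Let $\P_{\mathbf a}$ be the product measure proportional to $\exp\{\sum_sP'(U_s)A_s\}$, with $U$ held at this fixed value. By \eqref{L} and \eqref{K},
\begin{align}
2^{-N}\sum_{x:\ \mathbf a(x)=\mathbf a}e^{L(x)+n\Xi}
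&=\exp\Big\{\sum_sR(U_s)+n^3\tilde f(D)-(K-1)n\Xi\Big\}\,\P_{\mathbf a}\big(\mathbf a(x)=\mathbf a\big)\nonumber\\
&\le e^{n^3f(\hg)-n\Xi}\,\P_{\mathbf a}\big(\mathbf a(x)=\mathbf a\big).\label{fiber}
\end{align}

To bound the last probability, order the pairs lexicographically and assign the triple $i<j<k$ to its first pair $(i,j)$. Reveal the triples in the order of their assigned pairs. The sum $na_{ij}$ consists of previously revealed terms and $n-j$ new independent signs. Their probabilities are bounded away from $0$ and $1$, because $|P'(U_s)|\le C$. By the standard anticoncentration bound for sums of independent Bernoulli variables, the conditional probability of any value of $a_{ij}$ is at most $C(n-j+1)^{-1/2}$. Using $n^n/n!\le e^n$, we get
\begin{equation}\label{anti}
\P_{\mathbf a}\big(\mathbf a(x)=\mathbf a\big)\le\prod_{i<j}\frac C{\sqrt{n-j+1}}\le e^{Cn^2}\,n^{-\frac12\binom n2}.
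\end{equation}

It remains to sum $e^{-n\Xi}$ over the arrays $\mathbf a$ with $\hg=g$. There are at most $(2n^2+1)^n$ choices of $(a_i)$. Once they are fixed, $D_{ij}$ determines $a_{ij}$ and lies in a fixed translate of $n^{-1}\mathbb Z$. By \eqref{V}, the sum of $e^{-nV(D_{ij})}$ over the values that round to $g_{ij}$ is at most $Cn^{1/2}$ if $g_{ij}=0$, and at most $Cn^{3/4}$ otherwise. There are $\omega(g)n^2/2$ nonblank pairs. So the sum is at most
\[
e^{Cn^2}\,n^{\frac12\binom n2+\frac18\omega(g)n^2}.
\]
Together with \eqref{fiber} and \eqref{anti}, this proves \eqref{UB}.

\medskip\noindent{\bf Step 2. Lower bound.}

Fix $g$. Put $w_{ij}=n^{-1/2}$ on blank pairs and $w_{ij}=n^{-1/4}$ on the others. Choose $\xi_{ij}$, $i<j$, independently and uniformly from $[g_{ij}-w_{ij},g_{ij}+w_{ij}]$. Given $\xi$, draw $X'$ from $Q_\xi$, and write $\mu_s$ for the conditional mean of $A_s$. Let $\mathrm{MI}$ denote the mutual information of $\xi$ and $X'$. The entropy of $X'$ is $N\log2-\sum_s\E I(\mu_s)+\mathrm{MI}$, so the Gibbs variational inequality gives
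\begin{equation}\label{Gibbs}
\log\Big(2^{-N}\sum_xe^{L(x)}\Big)\ge\E L(X')-\sum_s\E I(\mu_s)+\mathrm{MI}.
\end{equation}

The estimator $D_{ij}(X')$ of $\xi_{ij}$ has mean square error at most $C/n$, by \eqref{mom}. Differential entropy is subadditive, and the Gaussian maximizes it for a given second moment. Therefore
\begin{equation}\label{MI}
\mathrm{MI}\ge\sum_{i<j}\Big[\log(2w_{ij})-\frac12\log\frac Cn\Big]\ge\tfrac18\,\omega(g)\,n^2\log n-Cn^2.
\end{equation}

Again by \eqref{mom}, $\E|D_{ij}-g_{ij}|^4\le C/n$ on all pairs, and $\E D_{ij}^2\le C/n$ on blank pairs. Hence $\E V(D_{ij})\le C/n$. With \eqref{ft}, this gives
\[
\E\big[n^3\tilde f(D)-Kn\Xi\big]\ge n^3f(g)-Cn^2.
\]

Write each remaining term of \eqref{L} as
\[
\big[P(U_s)+P'(U_s)(\mu_s-U_s)\big]+P'(U_s)(A_s-\mu_s).
\]
The bracket equals $P(\mu_s)+O(|U_s-\mu_s|^2)$, and the error has mean $O(1/n)$. Since $\mu_s$ is within $3n^{-1/4}$ of an interpolation node, $P(\mu_s)=I(\mu_s)+O(n^{-5/4})$. Deleting the term containing $A_s$ from the linear form $U_s$ changes $P'(U_s)$ by $O(1/n)$, and makes it independent of $A_s$ given $\xi$. So $\E[P'(U_s)(A_s-\mu_s)]=O(1/n)$. Altogether,
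\[
\E L(X')\ge\sum_s\E I(\mu_s)+n^3f(g)-Cn^2.
\]
By \eqref{MI}, the right side of \eqref{Gibbs} is at least $\Phi_n(g)-Cn^2$.

\medskip\noindent{\bf Step 3. Conclusion.}

There are at most $e^{Cn^2}$ colorings and $\Xi\ge0$. Steps 1 and 2 therefore give
\[
\log\sum_xe^{L(x)}=N\log2+\Phi_n^*+O(n^2).
\]
With \eqref{expand}, this proves (i) and shows that
\begin{equation}\label{pb}
p_\beta(x)\le2^{-N}e^{L(x)-\Phi_n^*+Cn^2}.
\end{equation}

By \eqref{UB} and \eqref{pb},
\[
\E\exp\big\{n\Xi(X)+\Phi_n^*-\Phi_n(\hg(X))\big\}\le e^{Cn^2}.
\]
Both $n\Xi$ and $\Phi_n^*-\Phi_n(\hg)$ are nonnegative. By Markov's inequality, both are at most $Cn^2$ on a set $\cA$ of probability at least $1-e^{-n^2}$. Now \eqref{V} and H\"older's inequality give (ii).

For $x\in\cA$, replace $U_{ijk}$ in \eqref{L} by $\hg_{ij}+\hg_{jk}+\hg_{ik}$. This changes the first sum by at most $Cn\sum_{i<j}\delta_{ij}\le Cn^{11/4}$. By \eqref{Leg}, the new sum equals $\log(2^NQ_{\hg}(\{x\}))$. Using \eqref{ft}, \eqref{pb} and $n^3f(\hg)\le\Phi_n^*$, we obtain
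\[
p_\beta(x)\le e^{Cn^{11/4}}\,Q_{\hg(x)}(\{x\})\qquad(x\in\cA).
\]
Let $\|\Delta h\|\le1$. Apply the bounded differences inequality under each $Q_g$ and sum over $g$:
\[
\P\big(X\in\cA,\ |h(X)-Q_{\hg(X)}h|>t\big)\le2\exp\{Cn^{11/4}-2t^2/N\}.
\]
For $t$ a large constant multiple of $n^{23/8}$, this is at most $e^{-n^2}$. Since $|h(X)-Q_{\hg(X)}h|\le N$ always, (iii) follows.
\end{proof}

\end{document}
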